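\documentclass[a4paper,final]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\allowdisplaybreaks

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title{The nullity of the discrete Dirac operator on triangulated surfaces}
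\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every realization in space of a closed triangulated surface, of any genus and any combinatorics, we show that the discrete Dirac operator has a four-dimensional kernel. An infinitesimal conformal deformation is then determined by the change in mean curvature half-density, and on a sphere this change is subject only to the Schl\"afli formula. This proves a conjecture of Lam and Pinkall and extends it to every genus. Their other conjecture, the M\"obius invariance of the nullity, is false. It fails for almost every realization and for every convex polyhedron.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Whether a polyhedral surface is determined to first order by its edge lengths depends on the position of its vertices. The answer is positive for strictly convex polyhedra by Dehn \cite{Dehn}, and for almost all triangulated spheres by Gluck \cite{Gluck}. Fogelsanger \cite{Fogelsanger} removed the restriction on the genus from the latter result.

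We study the corresponding question in conformal geometry, where one asks whether a surface is determined to first order by its conformal structure and its mean curvature. For smooth surfaces this problem is governed by a Dirac operator \cite{KPP,Richter}. For triangulated surfaces, conformal equivalence can be defined by scaling the edge lengths with factors at the vertices, or equivalently by length cross-ratios \cite{Luo,SSP,BPS}. Lam and Pinkall \cite{LP} developed the extrinsic side of this theory.

\begin{definition}[\cite{LP}]
Let $f:V\to\R^3$ be a realization of a triangulated surface. An infinitesimal deformation $\dot f:V\to\R^3$ is \textbf{conformal} with \textbf{scale factor} $u:V\to\R$ if on every edge
\[
\langle \dot f_j-\dot f_i,f_j-f_i\rangle=\frac{u_i+u_j}{2}\,|f_j-f_i|^2 .
\]
Its \textbf{change in mean curvature half-density} at an interior vertex $i$ is
\[
\rho_i=\frac12\sum_j\dot\alpha_{ij}\,|f_j-f_i|,
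\]
where $\dot\alpha_{ij}$ is the derivative of the dihedral angle.
\end{definition}

On a closed surface the Schl\"afli formula gives $\sum_i\rho_i=0$. Lam and Pinkall introduced a discrete Dirac operator $\D$ (Definition \ref{def:dirac}), whose kernel contains a four-dimensional space coming from rotations and scalings. We call $\dim\Ker\D$ the \textbf{nullity} of $f$. Their main theorem \cite[Theorem 1.4]{LP} says that on a sphere of nullity four, every $\rho$ with sum zero comes from an infinitesimal conformal deformation, unique up to similarities. Their theorem for high genus \cite[Theorem 10.2]{LP} has the same hypothesis on the nullity.

This hypothesis was verified for almost all octahedra \cite[Corollary 9.6]{LP}, and it was conjectured for almost all realizations of every triangulated sphere \cite[Conjecture 11.6]{LP}. We are not aware of later progress on the conjecture. We prove it with no restriction on the genus. Throughout, surfaces are connected and oriented.

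\begin{theorem}[Generic nullity]\label{thm:generic}
For every closed triangulated surface, almost all realizations in $\R^3$ satisfy $\dim\Ker\D=4$. The same holds for almost all realizations with vertices on the unit sphere.
\end{theorem}

The exceptional realizations lie in a proper algebraic subset. In particular, any embedded or strictly convex polyhedron acquires nullity four after an arbitrarily small perturbation. The hypothesis on $\D$ can thus be removed from the theorems of \cite{LP} for generic surfaces.

\begin{theorem}[Prescribed change in mean curvature half-density]\label{thm:rho}
For almost all realizations $f$ of a closed triangulated surface of genus $g$, the following hold.
\begin{enumerate}[(i)]
\item An infinitesimal conformal deformation is determined by $\rho$ up to an infinitesimal similarity.
\item The functions $\rho$ that occur form a subspace of codimension at most $6g$ in $\{\rho\in\R^V:\sum_i\rho_i=0\}$. In particular, on a sphere every $\rho$ with sum zero occurs.
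\item The codimension equals $6g$ if and only if $f$ is not isothermic.
\end{enumerate}
\end{theorem}

Isothermic surfaces \cite{LPiso} are recalled in Section \ref{sec:rho}. There we also show that the bound $6g$ is attained in every genus, and we treat surfaces with boundary.

The nullity of a simply connected smooth surface is M\"obius invariant \cite{Richter}, and the discrete analogue was conjectured in \cite[Conjecture 11.5]{LP}. It turns out to fail on almost every M\"obius orbit. Let $C$ be an oriented circle. A face with circumcircle $C$ is counted with $+1$ if the cyclic order of its vertices agrees with the orientation of $C$, and with $-1$ otherwise. The total count is the \textbf{multiplicity} $m(C)$.

\begin{theorem}[Failure of M\"obius invariance]\label{thm:moebius}
Let $f$ be a non-degenerate realization of a closed triangulated surface such that $m(C)\neq0$ for some circle $C$. Then the nullity is not constant among the non-degenerate M\"obius images of $f$. In particular, one of them has $\dim\Ker\D\geq5$.
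\end{theorem}

The assumption holds if no four vertices are concyclic. It also holds for every convex polyhedron, whose coplanar faces have the same orientation. It cannot be omitted (Example \ref{ex:circle}). Theorem \ref{thm:moebius} shows that no triangulation has nullity four in all of its realizations. Convexity does not suffice either, since there is a tetrahedron of nullity five (Example \ref{ex:tetra}). Table \ref{tab:1} compares the two theories.

\begin{table}[h]
\caption{Infinitesimal rigidity and nullity four}\label{tab:1}
\begin{tabular}{c|c|c}
 & \textbf{Infinitesimal rigidity} & $\dim\Ker\D=4$\\ \hline
Generic spheres: & Yes \cite{Gluck} & Yes\\
Generic surfaces of any genus: & Yes \cite{Fogelsanger} & Yes\\
All strictly convex polyhedra: & Yes \cite{Dehn} & No\\
Invariance: & Projective & Not M\"obius
\end{tabular}
\end{table}

Gluck's proof starts from a convex realization, which is not available in high genus. Instead we place the vertices in a small cap of a large sphere. The problem then reduces to a cotangent Laplacian whose weights have both signs. We show that it is as non-degenerate as possible by differentiating its quadratic form in characteristic two. This technique is due to Papadakis and Petrotou \cite{PP}, who used it for Stanley--Reisner rings; see also \cite{APP} and, for the passage to characteristic zero, \cite{KX}. Here it is applied to vertices on a paraboloid and to 1-forms with periods.

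For Theorem \ref{thm:moebius} we write $\Ker\D$ as an intersection of two Lagrangian subspaces and compute a Maslov index \cite{Arnold}. Symplectic spaces of this kind, with one quaternion for each edge, appear in the theory of polygon spaces \cite{HK} and in the study of the Schl\"afli formula \cite{HKLH}.

Sections \ref{sec:notation} and \ref{sec:dirac} fix the notation and recall the Dirac operator. In Section \ref{sec:inscribed} we split its kernel for inscribed surfaces. Section \ref{sec:planar} contains the argument in characteristic two, and Theorem \ref{thm:generic} is proved in Section \ref{sec:large}. Theorems \ref{thm:rho} and \ref{thm:moebius} are proved in Sections \ref{sec:rho} and \ref{sec:moebius}. We close with examples and open questions.

\section{Notation}\label{sec:notation}

\begin{definition}
A triangulated surface $M=(V,E,F)$ is a finite simplicial complex homeomorphic to a connected oriented surface. A realization $f:V\to\R^n$ is \textbf{non-degenerate} if the three vertices of each face are affinely independent.
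\end{definition}

Unless stated otherwise, $M$ is closed and realizations are non-degenerate. We write $e_{ij}$ for the edge oriented from $i$ to $j$. Its left face is $\{ijk\}$ and its right face is $\{ilj\}$. The boundary $\partial\phi$ of a face $\phi=\{ijk\}$ consists of $e_{ij},e_{jk},e_{ki}$.

A \textbf{1-form} is a function $\beta$ on oriented edges with $\beta(e_{ji})=-\beta(e_{ij})$. It is \textbf{closed} if it sums to zero over each $\partial\phi$. It is \textbf{exact} if it has the form $dv(e_{ij})=v_j-v_i$. For a function $G$ on faces and a closed 1-form $\beta$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{ij\in E}(G_{ijk}-G_{ilj})\,\beta(e_{ij})=\sum_{\phi\in F}G_\phi\sum_{e\in\partial\phi}\beta(e)=0 .
\end{equation}

For a realization in $\R^3$, let $A_\phi>0$, $N_\phi$ and $c_\phi$ be the area, the oriented unit normal and the circumcenter of $\phi$. We have
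\begin{equation}\label{eq:center}
c_{ijk}=\frac{f_i+f_j}{2}+\frac{\cot\angle jki}{2}\,N_{ijk}\times df(e_{ij}).
\end{equation}
For $u:V\to\R$, the vector $\nabla_\phi u\perp N_\phi$ is the gradient of the affine extension of $u$ to the face. Dihedral angles are taken modulo $2\pi$, with the sign convention of \cite{LP}.

A property holds for \textbf{almost all} realizations if it holds outside the zero set of a non-zero polynomial in the coordinates of the vertices. For vertices on the unit sphere we use stereographic coordinates. We shall often use that a matrix of rational functions with rank at least $r$ at one point has rank at least $r$ at almost all points.

\section{Discrete Dirac operator}\label{sec:dirac}

This section collects the facts from \cite{LP} that we need. Let $\Gamma(\mathcal N_f)$ be the space of functions $U$ on interior edges with $U_{ij}=U_{ji}\in\R^3$ perpendicular to $f_j-f_i$.

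\begin{definition}[{\cite[Definition 8.1]{LP}}]\label{def:dirac}
The \textbf{discrete Dirac operator} $\D:\R^V\times\R^{3F}\to\R^{V_{int}}\times\Gamma(\mathcal N_f)$ sends $(u,Z)$ to $(\rho,U)$, where
\begin{align*}
\rho_i&=\frac12\sum_j\langle df(e_{ij}),Z_{ijk}-Z_{ilj}\rangle,\\
U_{ij}&=-df(e_{ij})\times(Z_{ijk}-Z_{ilj})+(c_{ijk}-c_{ilj})\,du(e_{ij}).
\end{align*}
\end{definition}

The constant pairs $(u,Z)$ lie in the kernel, so the nullity is at least four. The nullity is unchanged by similarities, including those that reverse orientation.

To $(u,Z)$ and a face $\phi$ we attach the $\R^3$-valued 1-form
\begin{equation}\label{eq:eta}
\eta_\phi=d(uf)-c_\phi\,du+df\times Z_\phi
\end{equation}
on the edges of $\phi$. It sums to zero over $\partial\phi$, and
\begin{equation}\label{eq:U}
U_{ij}=\eta_{ilj}(e_{ij})-\eta_{ijk}(e_{ij}).
\end{equation}
Hence $U=0$ if and only if the $\eta_\phi$ fit together to a closed 1-form $\eta$ on $M$. By \eqref{eq:center},
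\begin{equation}\label{eq:eta2}
\eta_{ijk}(e_{ij})=\frac{u_i+u_j}{2}\,df(e_{ij})+df(e_{ij})\times\Big(Z_{ijk}+\frac{\cot\angle jki}{2}\,du(e_{ij})N_{ijk}\Big).
\end{equation}

\begin{proposition}[{\cite[Theorem 5.1]{LP}}]\label{prop:LP}
For an infinitesimal conformal deformation $\dot f$ with scale factor $u$ there is a unique $Z$ such that $d\dot f=\eta_\phi$ on every face. It satisfies $\D(u,Z)=(\rho,0)$, where $\rho$ is the change in mean curvature half-density. Conversely, if $\D(u,Z)=(\rho,0)$ and $\eta=d\dot f$ is exact, then $\dot f$ is conformal with scale factor $u$ and change in mean curvature half-density $\rho$.
\end{proposition}

Constant pairs $(u,Z)$ correspond to infinitesimal similarities.

It is convenient to test $\rho$ against a function $v:V\to\R$. The divergence theorem on a face gives $\sum_{e_{ij}\in\partial\phi}\frac{v_i+v_j}{2}df(e_{ij})=A_\phi\,N_\phi\times\nabla_\phi v$. Therefore the first component of $\D(u,Z)$ satisfies
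\begin{equation}\label{eq:weak}
\sum_{i\in V}v_i\rho_i=\sum_{\phi\in F}A_\phi\langle Z_\phi,N_\phi\times\nabla_\phi v\rangle .
\end{equation}

\begin{lemma}[{\cite[Section 8]{LP}}]\label{lem:image}
If the nullity is four, the image of $\D$ consists of all $(\rho,U)$ with $\sum_i\rho_i=0$ and $\sum_{ij}U_{ij}=0$.
\end{lemma}
\begin{proof}
The first condition is necessary by \eqref{eq:weak} with $v=1$, and the second by \eqref{eq:U}. They define a subspace of codimension four, because the planes perpendicular to two edges of a face span $\R^3$. Since $3|F|=2|E|$, the domain and the target of $\D$ have the same dimension. So the image also has codimension four.
\end{proof}

\section{Triangulated surfaces inscribed in a sphere}\label{sec:inscribed}

For any $f:V\to\R^3$ we set
\[
P(f):=\{Y:F\to\R^3 \mid df(e_{ij})\times(Y_{ijk}-Y_{ilj})=0\text{ for all }ij\in E\}.
\]
This space contains the constants, and $P(Tf)=T\,P(f)$ for every invertible linear map $T$ of $\R^3$.

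If the vertices lie on a sphere with center $o$, let $d_\phi:=\langle f_i-o,N_\phi\rangle$ for any vertex $i$ of $\phi$. This is the signed distance from $o$ to the plane of the face. We define a symmetric bilinear form on $\R^V$ by
\[
L_f(u,v):=\sum_{\phi\in F}d_\phi A_\phi\langle\nabla_\phi u,\nabla_\phi v\rangle .
\]
Its null space $\Ker L_f$ also contains the constants. The next proposition combines the two kinds of deformations considered in \cite[Section 9]{LP}, radial and isometric, and allows the latter to have periods.

\begin{proposition}\label{prop:split}
For an inscribed realization, $\dim\Ker\D=\dim\Ker L_f+\dim P(f)$.
\end{proposition}
\begin{proof}
We may assume $o=0$, so that $c_\phi=d_\phi N_\phi$. Write $Z_\phi=c_\phi\times\nabla_\phi u+Y_\phi$. On the edges of $\phi$ we have $df\times(c_\phi\times\nabla_\phi u)=c_\phi\,du$, and so
\[
\eta_\phi=d(uf)+df\times Y_\phi .
\]
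By \eqref{eq:U}, we have $U=0$ if and only if $Y\in P(f)$.

Suppose $Y\in P(f)$ and write $Y_{ijk}-Y_{ilj}=k_{ij}(f_j-f_i)$. Summing around the vertex $i$ gives $\sum_jk_{ij}(f_j-f_i)=0$. Since $|f_i|=|f_j|$,
\[
\sum_j\langle df(e_{ij}),Y_{ijk}-Y_{ilj}\rangle=\sum_jk_{ij}|f_j-f_i|^2=-2\Big\langle f_i,\sum_jk_{ij}(f_j-f_i)\Big\rangle=0 .
\]
Thus $Y$ does not contribute to $\rho$, and \eqref{eq:weak} becomes $\sum_iv_i\rho_i=L_f(u,v)$. Hence $(u,Z)\mapsto(u,Y)$ maps $\Ker\D$ isomorphically onto $\Ker L_f\times P(f)$.
\end{proof}

\begin{corollary}\label{cor:tetra}
A non-planar tetrahedron has nullity $3+\dim\Ker L_f$. If its circumcenter lies in its interior, the nullity is four.
\end{corollary}
\begin{proof}
The three edges at each vertex are linearly independent. So the numbers $k_{ij}$ above vanish and $\dim P(f)=3$. If the circumcenter is interior, the $d_\phi$ are all positive or all negative, and $L_f(u,u)=0$ only for constant $u$.
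\end{proof}

\section{Cotangent Laplacian of a planar realization}\label{sec:planar}

Let $p=(x,y):V\to\R^2$ be a non-degenerate realization of the closed surface $M$. The faces overlap, and their signed areas $a_\phi$ take both signs. In this section $c_\phi\in\R^2$ is the circumcenter with respect to $p$, and $J$ is the rotation by $\pi/2$. We define $w_{ij}=w_{ji}$ by
\begin{equation}\label{eq:w}
c_{ijk}-c_{ilj}=w_{ij}\,J(p_j-p_i).
\end{equation}
Thus $w_{ij}=\frac12(\cot\angle jki+\cot\angle ilj)$, where each angle has the sign of the area of its face.

On a face $\phi$, a closed 1-form $\beta$ equals $\langle\beta_\phi,dp\rangle$ for a unique $\beta_\phi\in\R^2$. The cotangent formula \cite{PinkallPolthier}, applied face by face, gives two expressions for the \textbf{signed Dirichlet form} of closed 1-forms:
\[
B(\beta,\gamma):=\sum_{\phi\in F}a_\phi\langle\beta_\phi,\gamma_\phi\rangle=\sum_{ij\in E}w_{ij}\,\beta(e_{ij})\gamma(e_{ij}).
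\]
By \eqref{eq:w} and \eqref{eq:parts}, we have $B(dx,\gamma)=B(dy,\gamma)=0$ for all closed $\gamma$. The following proposition is the main step towards Theorem \ref{thm:generic}.

\begin{proposition}\label{prop:planar}
Let $H$ be either the space of closed 1-forms or the space of exact 1-forms. For almost all $p$, the null space of $B$ on $H$ is $\Span(dx,dy)$.
\end{proposition}

We first express the weights by rational functions with integer coefficients. Identify $\R^2$ with $\C$, and put $s=x+\sqrt{-1}\,y$ and $t=x-\sqrt{-1}\,y$. At the vertices of $\phi=\{ijk\}$ we have $st=c_\phi t+\bar c_\phi s+\mathrm{const}$. Cramer's rule yields $c_\phi=\Delta'_\phi/\Delta_\phi$, where
\begin{align*}
\Delta_\phi&=t_i(s_k-s_j)+t_j(s_i-s_k)+t_k(s_j-s_i),\\
\Delta'_\phi&=s_it_i(s_k-s_j)+s_jt_j(s_i-s_k)+s_kt_k(s_j-s_i).
\end{align*}
Hence $\sqrt{-1}\,w_{ij}$ equals
\begin{equation}\label{eq:kappa}
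\kappa_{ij}:=\frac{1}{s_j-s_i}\Big(\frac{\Delta'_{ijk}}{\Delta_{ijk}}-\frac{\Delta'_{ilj}}{\Delta_{ilj}}\Big).
\end{equation}
We now regard all $s_i,t_i$ as independent variables. The denominators in \eqref{eq:kappa} are non-zero modulo $2$. So $\kappa_{ij}$ defines an element of the field of rational functions $K:=\mathbb F_2(s_i,t_i:i\in V)$.

\begin{lemma}\label{lem:two}
Let $\beta$ be a closed 1-form with values in $K$. If $\sum_{ij\in E}\kappa_{ij}\beta(e_{ij})^2=0$, then $\beta$ is a $K$-linear combination of $ds$ and $dt$.
\end{lemma}
\begin{proof}
Since $\Delta_\phi\ne0$, on each face we can write $\beta=\lambda_\phi\,dt+\mu_\phi\,ds$ with $\lambda_\phi,\mu_\phi\in K$. Let $b_1,b_2,b_3$ and $r_1,r_2,r_3$ be the values of $\beta$ and $ds$ on $\partial\phi$, and put $\Pi_\phi:=r_1r_2r_3$. Both triples sum to zero. Signs play no role in $K$, and we get
\[
\frac{b_1^2}{r_1}+\frac{b_2^2}{r_2}+\frac{b_3^2}{r_3}=\frac{(b_1r_2-b_2r_1)^2}{r_1r_2r_3}=\frac{\lambda_\phi^2\Delta_\phi^2}{\Pi_\phi}.
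\]
Sorting the terms of \eqref{eq:kappa} by faces, the assumption becomes
\begin{equation}\label{eq:diag}
\sum_{\phi\in F}\lambda_\phi^2\,\frac{\Delta'_\phi\Delta_\phi}{\Pi_\phi}=0 .
\end{equation}

Fix an edge $ij$ and apply $\partial_{t_i}\partial_{t_j}$ to \eqref{eq:diag}. A derivation in characteristic two annihilates all squares, so the coefficients $\lambda_\phi^2$ behave as constants. The factor $\Delta'_\phi\Delta_\phi/\Pi_\phi$ involves only the variables at the vertices of $\phi$. Thus only the two faces containing $ij$ contribute.

For $\phi=\{ijk\}$, both $\Delta_\phi$ and $\Delta'_\phi$ are linear in $t$. Hence
\[
\partial_{t_i}\partial_{t_j}(\Delta'_\phi\Delta_\phi)=(s_i+s_j)(s_j+s_k)(s_k+s_i)=\Pi_\phi ,
\]
and likewise for $\{ilj\}$. We obtain $\lambda_{ijk}^2+\lambda_{ilj}^2=0$, that is, $\lambda_{ijk}=\lambda_{ilj}$. Comparing the two expressions for $\beta(e_{ij})$ then gives $\mu_{ijk}=\mu_{ilj}$. As $M$ is connected, $\lambda$ and $\mu$ are constant.
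\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
The space $H$ has a basis $\beta_1,\dots,\beta_n$ of integer-valued closed forms that remain linearly independent modulo $2$. For exact forms, take the differentials of the indicator functions of all vertices but one. For closed forms, take a basis of the lattice of integer closed forms. This lattice is the kernel of an integer matrix and hence a direct summand of $\Z^E$.

In this basis, $\sqrt{-1}\,B$ has the matrix with entries $\sum_e\kappa_e\beta_a(e)\beta_b(e)$. By Lemma \ref{lem:two}, its reduction to $K$ has a kernel of dimension at most two. So some minor of order $n-2$ is non-zero in $K$, and it is therefore non-zero in $\mathbb Q(s_i,t_i)$. The passage from $(s,t)$ to $(x,y)$ is an invertible linear substitution over $\C$. Hence this minor is a non-zero rational function of $p$, and it does not vanish at almost all real $p$. For such $p$ the null space has dimension at most two, and it contains $dx$ and $dy$.
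\end{proof}

We now lift $p$ to the paraboloid by the height function $h:=\frac12|p|^2$. On the edges of $\phi$ we have
\begin{equation}\label{eq:dh}
dh=\langle c_\phi,dp\rangle ,
\end{equation}
because the vertices of $\phi$ are equidistant from $c_\phi$.

\begin{corollary}\label{cor:paraboloid}
For almost all $p$, the space $P(x,y,h)$ consists of constants.
\end{corollary}
\begin{proof}
Let $Y=(X,Y^3)\in P(x,y,h)$ with $X:F\to\R^2$. Then there are numbers $k_{ij}$ with
\[
X_{ijk}-X_{ilj}=k_{ij}\,dp(e_{ij}),\qquad Y^3_{ijk}-Y^3_{ilj}=k_{ij}\,dh(e_{ij}).
\]
Hence $\beta(e_{ij}):=\langle X_{ijk},J\,dp(e_{ij})\rangle=\langle X_{ilj},J\,dp(e_{ij})\rangle$ is a well-defined closed 1-form. Put $G_\phi:=\langle X_\phi,c_\phi\rangle-Y^3_\phi$. Using \eqref{eq:dh} and \eqref{eq:w},
\begin{align*}
G_{ijk}-G_{ilj}&=k_{ij}\big(\langle dp(e_{ij}),c_{ijk}\rangle-dh(e_{ij})\big)+\langle X_{ilj},c_{ijk}-c_{ilj}\rangle\\
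&=w_{ij}\,\beta(e_{ij}).
\end{align*}
By \eqref{eq:parts}, we have $B(\beta,\gamma)=0$ for all closed $\gamma$. Proposition \ref{prop:planar} for closed forms gives $\beta\in\Span(dx,dy)$. So $X$ is constant, all $k_{ij}$ vanish, and $Y$ is constant.
\end{proof}

\section{Spheres of large radius}\label{sec:large}

We approximate the paraboloid by spheres. For small $\eps>0$ let
\[
f^\eps:=(x,y,z^\eps),\qquad z^\eps:=\frac{1-\sqrt{1-\eps^2|p|^2}}{\eps}=\eps h+O(\eps^3).
\]
This realization is non-degenerate and is inscribed in the sphere of radius $1/\eps$ with center $o=(0,0,1/\eps)$. To leading order, $L_{f^\eps}$ is a multiple of $B$, which vanishes on $x$ and $y$. The next order is governed by the symmetric $2\times2$ matrix
\[
S(p):=\sum_{\phi=\{ijk\}\in F}a_\phi\big((h_i+h_j+h_k)\Id+c_\phi c_\phi^{T}\big),
\]
where $a_\phi$ and $c_\phi$ still refer to $p$.

\begin{lemma}\label{lem:S}
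If $M$ is not the tetrahedron, then $\det S(p)\neq0$ for almost all $p$.
\end{lemma}
\begin{proof}
The entries of $S$ are rational in $p$, so one example suffices. There are more than four faces, and each face shares an edge with only three others. Hence there are faces $\phi,\psi$ with at most one common vertex.

Place the vertices of $\phi$ at distinct points of the first coordinate axis, and those of $\psi$ at distinct points of the second axis. Use the origin only for the common vertex, if there is one. Place the remaining vertices so that no other triple is collinear. Now move a vertex of $\phi$ that is not in $\psi$ by $(0,\delta)$, and a vertex of $\psi$ that is not in $\phi$ by $(\delta,0)$.

The area $a_\phi$ is then a non-zero multiple of $\delta$. The first coordinate of $c_\phi$ does not depend on $\delta$, and the circumradius is the product of the side lengths divided by $4|a_\phi|$. So, as $\delta\to0$, the matrix $\delta\,a_\phi c_\phi c_\phi^T$ tends to $\operatorname{diag}(0,\nu)$ with $\nu\neq0$. In the same way $\delta\,a_\psi c_\psi c_\psi^T$ tends to $\operatorname{diag}(\nu',0)$ with $\nu'\neq0$. All other terms of $S$ stay bounded. Thus $\delta S$ tends to an invertible matrix.
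\end{proof}

\begin{lemma}\label{lem:expansion}
For $u,v\in\R^V$ and $b,b'\in\R^2$ we have, as $\eps\to0$,
\begin{align}
-\eps L_{f^\eps}(u,v)&=B(du,dv)+O(\eps^2),\label{eq:first}\\
-\eps L_{f^\eps}(\langle b,p\rangle,\langle b',p\rangle)&=-\eps^2\langle b,S(p)b'\rangle+O(\eps^4).\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:dh}, the plane of the face $\phi$ of $f^\eps$ is a graph over $\R^2$ with slope $\zeta_\phi=\eps c_\phi+O(\eps^3)$. We have $A_\phi N_\phi=a_\phi(-\zeta_\phi,1)$, and therefore
\begin{equation}\label{eq:dA}
-\eps\,d_\phi A_\phi=-\eps\,a_\phi\Big(z^\eps_i-\langle p_i,\zeta_\phi\rangle-\frac1\eps\Big)=a_\phi+O(\eps^2).
\end{equation}
The metric of the face differs from that of its projection by $O(\eps^2)$. This proves \eqref{eq:first}.

The functions $u=\langle b,p\rangle$ and $v=\langle b',p\rangle$ are restrictions of linear functions on $\R^3$. Hence
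\begin{align*}
\langle\nabla_\phi u,\nabla_\phi v\rangle&=\langle b,b'\rangle-\langle(b,0),N_\phi\rangle\langle(b',0),N_\phi\rangle\\
&=\langle b,b'\rangle-\eps^2\langle b,c_\phi\rangle\langle b',c_\phi\rangle+O(\eps^4).
\end{align*}
Moreover, $\sum_\phi d_\phi A_\phi$ is three times the signed volume enclosed by $f^\eps$. Computing this volume from vertical prisms gives
\[
\sum_\phi d_\phi A_\phi=\sum_{\{ijk\}}a_{ijk}(z^\eps_i+z^\eps_j+z^\eps_k)=\eps\sum_{\{ijk\}}a_{ijk}(h_i+h_j+h_k)+O(\eps^3).
\]
Together with \eqref{eq:dA}, these two formulas give \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Regard $U$ as an element of $\R^{3E}$. The entries of $\D$ are then rational functions of $f$, defined at all non-degenerate realizations. The nullity is at least four and is invariant under similarities. So for both statements it suffices to find one inscribed realization of nullity four.

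For the tetrahedron, the regular one will do by Corollary \ref{cor:tetra}. Otherwise choose $p$ satisfying the conclusions of Proposition \ref{prop:planar} for exact forms, of Corollary \ref{cor:paraboloid} and of Lemma \ref{lem:S}.

The realization $(x,y,z^\eps/\eps)$ is a linear image of $f^\eps$ and converges to $(x,y,h)$. The dimension of a kernel is upper semicontinuous, so $\dim P(f^\eps)=3$ for small $\eps$.

Next choose a complement $Q$ of $\Span(1,x,y)$ in $\R^V$. The matrix $B_Q$ of the form $B(du,dv)$ on $Q$ is invertible by Proposition \ref{prop:planar}. By Lemma \ref{lem:expansion}, the matrix of $-\eps L_{f^\eps}$ on $Q\oplus\Span(x,y)$ is
\[
\begin{pmatrix}B_Q+O(\eps^2)&O(\eps^2)\\O(\eps^2)&-\eps^2S+O(\eps^4)\end{pmatrix}.
\]
Its determinant is $\eps^4\det B_Q\det S+O(\eps^6)$, which is non-zero for small $\eps>0$. Hence $\dim\Ker L_{f^\eps}=1$. By Proposition \ref{prop:split}, the nullity of $f^\eps$ is four.
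\end{proof}

\begin{remark}
The rotation field of an infinitesimal isometric deformation lies in $P(f)$. So the proof also shows that almost all inscribed realizations of a closed oriented triangulated surface are infinitesimally rigid. Without the constraint to the sphere, this is the theorem of Gluck and Fogelsanger.
\end{remark}

\section{Prescribing the change in mean curvature half-density}\label{sec:rho}

Following \cite{LPiso}, a realization of a closed surface is \textbf{isothermic} if there is a non-zero function $k:E\to\R$ such that at every vertex $i$
\begin{equation}\label{eq:iso}
\sum_jk_{ij}(f_j-f_i)=0,\qquad\sum_jk_{ij}|f_j-f_i|^2=0 .
\end{equation}
By \cite[Theorem 1.4]{LPiso}, the space $\mathcal C$ of infinitesimal conformal deformations has dimension at least $|V|+6-6g$, with equality if and only if $f$ is not isothermic.

\begin{proof}[Proof of Theorem \ref{thm:rho}]
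By Theorem \ref{thm:generic} we may assume that the nullity is four. The argument is then the one of \cite{LP}. If a deformation has $\rho=0$, its pair $(u,Z)$ from Proposition \ref{prop:LP} lies in $\Ker\D$ and is therefore constant. This proves (i).

Given $\rho$ with sum zero, Lemma \ref{lem:image} provides a solution of $\D(u,Z)=(\rho,0)$, unique up to constants. Constants change $\eta$ by an exact form. So the class $[\eta]\in H^1(M,\R^3)\cong\R^{6g}$ depends only on $\rho$, and it does so linearly. By Proposition \ref{prop:LP}, the function $\rho$ occurs if and only if $[\eta]=0$. This proves (ii).

The infinitesimal similarities form a space of dimension $7$. By (i), the codimension in question is $(|V|-1)-(\dim\mathcal C-7)$. This equals $6g$ exactly when $\dim\mathcal C=|V|+6-6g$, which proves (iii).
\end{proof}

\begin{corollary}
If $M$ is the barycentric subdivision of a closed triangulated surface of genus $g$, the codimension in Theorem \ref{thm:rho} is $6g$ for almost all realizations.
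\end{corollary}
\begin{proof}
Suppose that no five vertices lie on a sphere or a plane. Then for fixed $i$, any four of the vectors $(f_j-f_i,|f_j-f_i|^2)\in\R^4$ with $j\neq i$ are linearly independent. Let $k$ satisfy \eqref{eq:iso}. The vertices that subdivide edges have degree four, so $k$ vanishes on their edges. Each remaining edge ends at the barycenter of a face, and there are three such edges at each barycenter. So $k$ vanishes on these as well, and $f$ is not isothermic.
\end{proof}

Since Theorem \ref{thm:generic} holds for all combinatorial types, it also applies to surfaces with boundary.

\begin{corollary}
Let $M$ be a triangulated surface with $n>0$ boundary vertices. For almost all realizations, $\D$ is surjective and has nullity $2n$. If $M$ is a disk, then for almost all realizations every $\rho:V_{int}\to\R$ is the change in mean curvature half-density of an infinitesimal conformal deformation.
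\end{corollary}
\begin{proof}
Attach a cone to each boundary component, and choose a realization of the resulting closed surface with nullity four. Any $(\rho,U)$ on the interior vertices and edges of $M$ extends to the closed surface with both sums equal to zero. To see this, adjust the values at an apex and on two edges of a face containing that apex. By Lemma \ref{lem:image} the extension has a preimage under $\D$, which we restrict to $M$.

Thus $\D$ is surjective for one realization of $M$, and hence for almost all. Since $3|F|=2|E_{int}|+n$, its nullity is $|V|+3|F|-|V_{int}|-2|E_{int}|=2n$. On a disk every closed 1-form is exact, so the last claim follows from Proposition \ref{prop:LP}.
\end{proof}

\section{M\"obius transformations}\label{sec:moebius}

We prove Theorem \ref{thm:moebius} by moving a center of inversion around a circumcircle. When the center reaches the circle, a face becomes collinear. We therefore need a description of $\Ker\D$ that extends to collinear faces.

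\begin{definition}
A \textbf{framed realization} $(f,N)$ is a map $f:V\to\R^3$ with $df(e)\neq0$ for all edges, together with a unit vector $N_\phi$ perpendicular to the edges of $\phi$ for each face $\phi$.
\end{definition}

Let $\mathcal H$ be the space of all $\xi=(\sigma_e,W_e)_e$ with $\sigma_e\in\R$ and $W_e\in\R^3$, where $e$ runs over the oriented edges. No relation between $e_{ij}$ and $e_{ji}$ is imposed, so $\dim\mathcal H=8|E|$. Put $\tau_e:=df(e)/|df(e)|$. We equip $\mathcal H$ with the inner product and the orthogonal complex structure
\begin{align*}
(\xi,\xi')&:=\sum_e|df(e)|\big(\sigma_e\sigma'_e+\langle W_e,W'_e\rangle\big),\\
(\cJ\xi)_e&:=\big(-\langle\tau_e,W_e\rangle,\ \sigma_e\tau_e+\tau_e\times W_e\big).
\end{align*}
Thus $\cJ$ acts on each component as left multiplication by the quaternion $\tau_e$. The associated symplectic form is
\[
\omega(\xi,\xi'):=(\cJ\xi,\xi')=\sum_e\Big(\sigma_e\langle df(e),W'_e\rangle-\sigma'_e\langle df(e),W_e\rangle+\langle df(e)\times W_e,W'_e\rangle\Big).
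\]

We define two subspaces of $\mathcal H$. The first one, $\Lambda$, describes deformations of separate faces. It consists of those $\xi$ such that for every face $\phi$ there are $T_\phi\perp N_\phi$ and numbers $\mu_e$ with
\begin{equation}\label{eq:Lambda}
W_e=T_\phi+\mu_eN_\phi\quad(e\in\partial\phi),\qquad\sum_{e\in\partial\phi}\big(\sigma_e\,df(e)+\mu_e\,df(e)\times N_\phi\big)=0 .
\end{equation}
It does not depend on the signs of the $N_\phi$. The second one, $\Gamma$, describes the gluing. It consists of those $\xi$ such that, for some $u:V\to\R$ and all edges and vertices,
\begin{equation}\label{eq:Gamma}
\sigma_{ij}=\frac{u_i+u_j}{2},\qquad df(e_{ij})\times(W_{ij}-W_{ji})=0,\qquad\sum_j\langle df(e_{ij}),W_{ij}-W_{ji}\rangle=0 .
\end{equation}

\begin{proposition}\label{prop:lagrange}
The subspaces $\Lambda$ and $\Gamma$ are Lagrangian and depend continuously on the framed realization. If $f$ is non-degenerate, then $\Lambda\cap\Gamma\cong\Ker\D$.
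\end{proposition}
\begin{proof}
On each face, \eqref{eq:Lambda} has eight parameters. The last equation takes values in $N_\phi^\perp$ and has rank two, even if the face is collinear. Hence $\dim\Lambda=6|F|=4|E|$. Since $\sum_{e\in\partial\phi}df(e)=0$, the contribution of $\partial\phi$ to $\omega(\xi,\xi')$ is
\[
\Big\langle\sum_e\big(\sigma_e\,df(e)+\mu_e\,df(e)\times N_\phi\big),T'_\phi\Big\rangle-\Big\langle\sum_e\big(\sigma'_e\,df(e)+\mu'_e\,df(e)\times N_\phi\big),T_\phi\Big\rangle=0 .
\]

The map $u\mapsto(u_i+u_j)_{ij\in E}$ is injective, because every vertex lies in a triangle. So its transpose is surjective. An element of $\Gamma$ is given by $u$, by one of the two vectors $W$ on each edge, and by the numbers $\vartheta_{ij}=\vartheta_{ji}:=\langle df(e_{ij}),W_{ij}-W_{ji}\rangle$. The latter satisfy $|V|$ independent conditions. Hence $\dim\Gamma=|V|+3|E|+(|E|-|V|)=4|E|$. On $\Gamma$ the cross product terms of $e_{ij}$ and $e_{ji}$ cancel, and
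\[
\omega(\xi,\xi')=\sum_{ij\in E}(\sigma_{ij}\vartheta'_{ij}-\sigma'_{ij}\vartheta_{ij})=\frac12\sum_i\Big(u_i\sum_j\vartheta'_{ij}-u'_i\sum_j\vartheta_{ij}\Big)=0 .
\]
Both subspaces are defined by linear equations of constant rank with continuous coefficients. They therefore vary continuously.

Now let $f$ be non-degenerate, with $N$ the face normal. Given $(u,Z)$, put
\[
\sigma_{ij}=\frac{u_i+u_j}{2},\qquad W_{ij}=Z_{ijk}+\frac{\cot\angle jki}{2}\,du(e_{ij})N_{ijk}.
\]
This element lies in $\Lambda$ by \eqref{eq:eta2}, since $\eta_\phi$ sums to zero over $\partial\phi$. Two elements of $\Lambda$ with the same $\sigma$ differ by one with $\sum_{e\in\partial\phi}\mu_e\,df(e)=0$. The three $\mu_e$ are then equal, so the difference in $W$ is constant on each $\partial\phi$. Hence every element of $\Lambda$ with $\sigma_{ij}=(u_i+u_j)/2$ comes from a unique pair $(u,Z)$. By \eqref{eq:U} and \eqref{eq:eta2}, the second condition in \eqref{eq:Gamma} reads $U=0$. The third one reads $\rho=0$.
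\end{proof}

Let $R_\Lambda$ be the orthogonal reflection that fixes $\Lambda$ and is $-\Id$ on $\Lambda^\perp=\cJ\Lambda$. Define $R_\Gamma$ in the same way. Both maps are complex antilinear, so $R_\Lambda R_\Gamma$ is unitary. Its complex determinant
\[
\chi(f,N):=\det\nolimits_{\C}(R_\Lambda R_\Gamma)\in S^1
\]
is a continuous function of the framed realization. The following is a standard property of the Maslov index.

\begin{lemma}\label{lem:maslov}
If $\dim(\Lambda\cap\Gamma)$ is constant along a loop of framed realizations, then $\chi$ has winding number zero along the loop.
\end{lemma}
\begin{proof}
A vector $\xi$ is fixed by $R_\Lambda R_\Gamma$ if and only if $R_\Lambda\xi=R_\Gamma\xi$. In that case $\xi+R_\Lambda\xi\in\Lambda\cap\Gamma$ and $\xi-R_\Lambda\xi\in\cJ(\Lambda\cap\Gamma)$. So the fixed space is $(\Lambda\cap\Gamma)\oplus\cJ(\Lambda\cap\Gamma)$, and the eigenvalue $1$ has constant multiplicity along the loop. The other eigenvalues, as an unordered family, therefore move continuously in $S^1\setminus\{1\}$. The sum of their arguments in $(0,2\pi)$ is a continuous real argument of $\chi$ on the loop.
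\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moebius}]
Choose a M\"obius transformation $\Psi$ that maps $C$ to the first coordinate axis together with $\infty$. We can arrange that the two points sent to $0$ and $\infty$ are not vertices and lie on no other circumcircle. For $0\le r\le r_0$ and $\theta\in\R/2\pi\Z$, put
\[
q=r\,(0,\cos\theta,\sin\theta),\qquad f^{r,\theta}_i:=\frac{\Psi(f_i)-q}{|\Psi(f_i)-q|^2}.
\]
A face of $f^{r,\theta}$ is collinear exactly when $q$ lies on the image under $\Psi$ of its circumcircle. Let $F_C$ be the set of faces with circumcircle $C$. For small $r_0$, the faces outside $F_C$ are never collinear, and those in $F_C$ are collinear only for $r=0$. In particular, $f^{r,\theta}$ is a non-degenerate M\"obius image of $f$ for $r>0$.

The faces in $F_C$ lie in the plane spanned by $(1,0,0)$ and $(0,\cos\theta,\sin\theta)$. We frame them by $N(\theta):=(0,-\sin\theta,\cos\theta)$, and the other faces by their normals. This is a continuous family of framed realizations on $[0,r_0]\times\R/2\pi\Z$. So the winding number of $\theta\mapsto\chi(r,\theta)$ does not depend on $r$. We compute it at $r=0$.

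At $r=0$ the realization does not depend on $\theta$, and neither do the inner product, $\cJ$ and $\Gamma$. For $\phi\in F_C$ and $e\in\partial\phi$ we have $df(e)=\lambda_e(1,0,0)$ with $\lambda_e\neq0$. The sum $\sum_{e\in\partial\phi}\sign\lambda_e$ is $+1$ if the cyclic order of the vertices agrees with the direction of the axis, and $-1$ otherwise. Hence
\[
\sum_{\phi\in F_C}\sum_{e\in\partial\phi}\sign\lambda_e=\pm m(C).
\]

Let $G_\theta:\mathcal H\to\mathcal H$ rotate $W_e$ by the angle $\theta$ about the first axis for these oriented edges $e$, and fix all other components. The rotation fixes $df(e)$ and sends $N(0)$ to $N(\theta)$. So $G_\theta$ is unitary and maps $\Lambda_0$ to $\Lambda_\theta$, where the index is the value of $\theta$. On the plane of vectors $W_e$ perpendicular to the axis, it acts as $\exp(\theta\sign(\lambda_e)\cJ)$. Therefore
\[
\det\nolimits_\C G_\theta=\exp\big(\pm\sqrt{-1}\,m(C)\,\theta\big).
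\]
Conjugation by an antilinear map replaces a determinant by its complex conjugate. Thus $\det_\C(R_{\Lambda_0}G_\theta^{-1}R_{\Lambda_0})=\det_\C G_\theta$, and
\[
\chi(0,\theta)=\det\nolimits_\C\big(G_\theta R_{\Lambda_0}G_\theta^{-1}R_\Gamma\big)=(\det\nolimits_\C G_\theta)^2\,\chi(0,0).
\]
The winding number is $\pm2m(C)\ne0$. By Lemma \ref{lem:maslov} and Proposition \ref{prop:lagrange}, the nullity of $f^{r_0,\theta}$ is not constant in $\theta$.
\end{proof}

Since $f$ and $-f$ have the same nullity, the theorem remains true if only orientation-preserving M\"obius transformations are allowed.

\section{Examples}\label{sec:examples}

The first example is an explicit failure of M\"obius invariance among convex polyhedra.

\begin{example}\label{ex:tetra}
Consider the tetrahedron
\[
f_1=(1,0,0),\quad f_2=(-1,0,0),\quad f_3=(0,1,1),\quad f_4=(0,2,1),
\]
whose circumcenter is $o=(0,\frac32,-1)$. With outward normals its faces have the following data.
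\[
\begin{array}{c|cccc}
\text{vertices of }\phi&1,3,4&2,3,4&1,2,3&1,2,4\\ \hline
N_\phi&\frac{1}{\sqrt2}(1,0,1)&\frac{1}{\sqrt2}(-1,0,1)&\frac{1}{\sqrt2}(0,-1,1)&\frac{1}{\sqrt5}(0,1,-2)\\[3pt]
d_\phi A_\phi&1&1&\frac52&-\frac72
\end{array}
\]
The coordinate functions $x,y,z$ form a basis of $\R^V$ modulo constants. In this basis $L_f$ has the matrix
\[
\sum_\phi d_\phi A_\phi\big(\Id-N_\phi N_\phi^T\big)=\frac1{20}\begin{pmatrix}0&0&0\\0&9&-3\\0&-3&31\end{pmatrix}.
\]
By Corollary \ref{cor:tetra}, the nullity is five. The extra conformal deformation with $\rho=0$ is $\dot f_i=x_i(f_i-o)$.

Regard the circumscribed ball as the Klein model of hyperbolic space, and apply an isometry that moves an interior point of the tetrahedron to $o$. On the boundary sphere this isometry is a M\"obius transformation. The image tetrahedron contains $o$ in its interior, so its nullity is four by Corollary \ref{cor:tetra}.
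\end{example}

The second example shows that Theorem \ref{thm:moebius} needs some assumption on the circumcircles.

\begin{example}\label{ex:circle}
Place the vertices of a closed surface of genus $g$ at distinct points of a horizontal circle, viewed as the equator of a sphere. Then all $d_\phi$ vanish and $L_f=0$. An element of $P(f)$ has a constant vertical component. Its horizontal component corresponds to an arbitrary closed 1-form, namely the vertical component of $df\times Y$. Hence $\dim P(f)=1+(|V|-1+2g)$, and the nullity is $2|V|+2g$ by Proposition \ref{prop:split}. Every non-degenerate M\"obius image is again concyclic and has the same nullity.
\end{example}

\section{Discussion}\label{sec:discussion}

Theorems \ref{thm:generic} and \ref{thm:moebius} settle both conjectures of \cite{LP}. Together they describe a generic M\"obius orbit of any closed triangulated surface: the nullity is four at almost all of its points, and larger at some. This distinguishes the realizations with $\dim\Ker\D>4$ from the isothermic ones, which form a M\"obius invariant class \cite{LPiso}. The two notions also differ in their generic behavior. Every realization with $|V|<6g+4$ is isothermic \cite{LPiso}, whereas almost all of them have nullity four.

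Two questions remain open here. The first asks when the bound in Theorem \ref{thm:rho} is attained. We have shown that this happens for barycentric subdivisions.

\begin{question}
Which triangulations of a closed surface of genus $g\geq1$ have a realization that is not isothermic?
\end{question}

The second concerns individual M\"obius orbits, to which Theorem \ref{thm:generic} need not apply.

\begin{question}
Does every strictly convex triangulated polyhedron have a M\"obius image of nullity four?
\end{question}

\end{document}
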